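\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm,times}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Hyperuniformity in Edwards ensembles of jammed hard spheres
  of nonvanishing complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godfrey and Moore have related the structure factor of jammed hard
spheres to their complexity per particle by $S(\vec{k}\to\vec{0})=
-1/[\rho^2\Sigma''(\rho)+2\rho\Sigma'(\rho)]$, and concluded that a
nonzero complexity rules out hyperuniformity.  For jammed states
governed by local rules, we prove the formula in one dimension, apart
from finitely many densities, and show that both the formula and the
conclusion fail in two.  Our examples are networks of narrow channels
for which every saturated jammed state of identical spheres can be
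listed.  In one family the complexity is positive and analytic and the
formula predicts a nonzero value, yet the Edwards ensemble is
hyperuniform at every density.  In another the ensemble has no
long-range order, and $S(\vec{k}\to\vec{0})$ can be made arbitrarily
small without changing $\Sigma(\rho)$.  What does rule out
hyperuniformity, in any dimension, is the possibility of repacking a
finite region with a different number of spheres.
\end{abstract}
\maketitle

A many-particle system is called hyperuniform when its density
fluctuations are suppressed at long wavelengths \cite{ts03,torquato18}.
If $M$ is the number of particle centers in a randomly placed ball of
radius $R$, the strength of these fluctuations is measured by
\begin{equation}
  S(\vec{k}\to\vec{0})=\lim_{R\to\infty}\frac{\var M}{\langle M\rangle}.
\label{Sdef}
\end{equation}
We take Eq.~(\ref{Sdef}) as the definition of its left-hand side;
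hyperuniformity means that it vanishes.  Torquato and Stillinger
\cite{ts03} conjectured that this happens for all strictly jammed
packings of identical spheres that are saturated, meaning that they
leave no room for another sphere.  Simulations have been interpreted
both ways \cite{donev05,ikeda}.  Very recently Klatt \textit{et al.}\
\cite{klatt26} disproved the conjecture by placing defects
independently at random in a crystal.

A general reason for expecting jammed states not to be hyperuniform
was put forward by Godfrey and Moore \cite{gm18}.  They considered the
Edwards ensemble \cite{edwards89}, in which all jammed states of $N$
spheres at density $\rho$ have the same weight.  When the number of
these states grows as $e^{N\Sigma(\rho)}$, they argued that
\begin{equation}
  S(\vec{k}\to\vec{0})
  =-\frac{1}{\rho^2\Sigma''+2\rho\Sigma'}=-\frac{1}{\rho\,s''(\rho)},
\label{GM}
\end{equation}
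where $s=\rho\Sigma$ is the complexity per unit volume.  An extensive
complexity would then exclude hyperuniformity, except at singular
points of $s$.  They confirmed Eq.~(\ref{GM}) for disks in a narrow
channel, where the jammed states can be enumerated \cite{ashwin09}, and
they expected it to hold for other ensembles as well.  The independent
defects of Ref.~\cite{klatt26} also satisfy it.

In this paper we enumerate the jammed states of confined systems that
extend in two dimensions, and find that the complexity neither
determines $S(\vec{k}\to\vec{0})$ nor keeps it away from zero.  We also
give a condition under which the conclusion of Ref.~\cite{gm18} is a
theorem.

We first specify the class of systems.  Space is divided into cells
indexed by $\mathbb{Z}^d$, and the cell is our unit of volume.  A
system is of \emph{finite type} if its jammed states correspond
one-to-one to the labelings of the cells that obey a rule of finite
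range, with finitely many labels, each of which fixes the positions of
the spheres assigned to its cell.  By using overlapping blocks of
labels as new labels, we can always arrange that the rule only lists
the pairs allowed in adjacent cells.  We use the standard
infinite-volume form of the equal-weight prescription \cite{ruelle}:
$s(\rho)$ is the largest entropy per cell of a translation-invariant
distribution of jammed states with mean density $\rho$, and an
\emph{Edwards state} is any distribution that attains it.  The function
$s$ is concave on an interval $[\rho_{\min},\rho_{\max}]$.

Our main result concerns identical spheres in a periodic container that
extends in two dimensions, and the ensemble of \emph{all} their
saturated jammed states:

\textit{(A) Let $g_0,\dots,g_D$ be positive integers for which}
\begin{equation}
  s=\sum_{l=0}^{D}\binom{D}{l}\theta^l(1-\theta)^{D-l}\ln g_l
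\label{bern}
\end{equation}
\textit{has $s''<0$ for $0\le\theta\le1$.  There is a container with
complexity $\Sigma=s/\rho$ at density $\rho=11+\theta$, for
$0<\theta<1$, all of whose Edwards states are hyperuniform.}

For example, $(g_0,g_1,g_2)=(2,4,2)$ gives
$s=[1+2\theta(1-\theta)]\ln2$.  Equation~(\ref{GM}) then predicts
$1/(4\rho\ln2)$, while the true value is zero.  The shape of the curve
is unimportant.  If $s_0(\theta)$ is any smooth positive function with
$s_0''<0$ on $[0,1]$, take $g_l=\lceil e^{Ks_0(l/D)}\rceil$.  As
$K\to\infty$, $s/K$ tends to the Bernstein polynomial of $s_0$, which
converges to $s_0$ with its first two derivatives as $D\to\infty$
\cite{lorentz}.

The states in (A) contain periodic or quasiperiodic order.  Our second
result shows that Eq.~(\ref{GM}) also fails without such order:

\textit{(B) There are containers, indexed by $J=0,1,2,\dots$, that all
have the same complexity at density $\rho=11+\theta$, for $0<\theta<1$.
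Their Edwards states are unique and mixing under lattice translations,
and with $v=\frac12\cot(\pi\theta/2)$ they have $s''=-\pi v$ and}
\begin{equation}
  S(\vec{k}\to\vec{0})=-\frac{1}{\rho s''}\;
  \frac{v(1+v)}{(1+v)^2+(J+\frac12)^2}.
\label{Sdimer}
\end{equation}

The last factor is less than one and tends to zero as $J\to\infty$.

Before constructing these containers, we establish what is true of
every system of finite type:

\textit{(C) For $d=1$, Eq.~(\ref{GM}) holds in every Edwards state at
all but finitely many of the densities where $s''$ is finite and
negative.  For any $d$ and $\rho_{\min}<\rho<\rho_{\max}$, an Edwards
state is not hyperuniform if, with positive probability, a finite region
can be repacked with a different number of spheres while its exterior is
left unchanged.}

By concavity, an Edwards state at an interior density maximizes the
entropy plus $\mu\rho$ for some finite $\mu$.  In one dimension the
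corresponding weights $e^{\mu N}$ are generated by a finite transfer
matrix, which we split into irreducible blocks.  The leading eigenvalue
of each block is analytic in $\mu$ and algebraic in $e^\mu$.  Two of
these eigenvalues are therefore identical, or equal at only finitely
many $\mu$.  Away from those values the dominant blocks share one
eigenvalue $e^{P(\mu)}$, and an Edwards state is a mixture of their
stationary Markov chains.  In each chain the number of spheres has mean
$P'$ and asymptotic variance $P''$ per cell.  Since $P$ is the Legendre
transform of $s$, we have $P''=-1/s''$, which is Eq.~(\ref{GM}).  Each
excluded $\mu$ corresponds to at most one density with $s''<0$.

For general $d$ we use the theorem of Lanford and Ruelle \cite{ruelle}:
in such a maximizing state, given the exterior of a cube of $\ell^d$
cells, each allowed filling with $N_\ell$ spheres has probability
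proportional to $e^{\mu N_\ell}$.  Cover space with these cubes,
separated by corridors one cell wide, and condition on everything except
the cubes that lie well inside the window.  Those cubes are then
independent, and $M$ is a constant plus the sum of their sphere numbers.
A variance is at least the mean of a conditional variance, so
\begin{equation}
  \liminf_{R\to\infty}\frac{\var M}{\langle M\rangle}\ge
  \frac1\rho\sup_\ell
  \frac{\bigl\langle\var(N_\ell\mid\text{exterior})\bigr\rangle}
       {(\ell+1)^d}.
\label{clamped}
\end{equation}
The right-hand side is positive exactly when the repacking condition
holds, which proves (C).  Bounds of this kind for thermal systems go
back to Ginibre \cite{ginibre}, and the defects of Ref.~\cite{klatt26}
are an instance of repacking.

The condition holds at every interior density if any two jammed states
can be joined across a shell of thickness $o(\ell)$, uniformly in the
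states.  For then a large cube can be refilled with either
$\rho_{\min}\ell^d$ or $\rho_{\max}\ell^d$ spheres, up to $o(\ell^d)$.
This makes precise the step in Ref.~\cite{gm18} at which a window and
its exterior are counted independently.  That step does not follow from
the extensivity of the complexity, as our examples will show.

We next describe the containers.  Take any rule on the square lattice
that lists the allowed horizontal and vertical pairs of labels, and give
each label $\alpha$ an occupancy $n_\alpha\in\{0,1\}$.  The description
of jammed states by tilings is due to Ashwin and Bowles \cite{ashwin09}.
We need a converse:

\textit{There is a periodic container whose saturated jammed states
correspond one-to-one to the allowed labelings, with $11+n_\alpha$
spheres in a cell labeled $\alpha$.}

For this construction we measure lengths in sphere diameters.  Let $X$
be a closed subset of a horizontal plane, and let the container be the
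region swept out by a sphere whose center runs over $X$.  It can be
pictured as a pattern of channels and sockets cut into two facing
plates.  A sphere fits only if its center is in $X$: the container has
unit thickness, so the center must lie in the plane, and the top of the
sphere is in the container only if the center belongs to $X$.  The walls
are rigid, and a packing is jammed if no sphere or group of spheres can
be moved continuously.

Choose a small $\epsilon>0$ and distinct numbers $t_\alpha$ with
$\epsilon/2\le|t_\alpha|\le\epsilon$, negative if $n_\alpha=1$ and
positive if $n_\alpha=0$.  Let $f(t)=t+\sqrt{1-t^2}-1$, which is
strictly increasing near $t=0$.  The set $X$ has period $5.6$ along both
axes, and each cell contributes the following parts.

(i) A \emph{site group} of sockets, one at $(t_\alpha,t_\alpha)$ for
each label.

(ii) Four \emph{channels}, the segments of the coordinate axes at
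distances between $0.9$ and $2.1$ from the origin.

(iii) Two \emph{bond groups} of sockets.  For each allowed horizontal
pair $\alpha\beta$ there is a socket $\vec{Q}_{\alpha\beta}$ near
$(2.8,0.6)$, at unit distance from both of the points
\begin{equation}
  \vec{A}_\alpha=\bigl(2+f(t_\alpha),0\bigr),\quad
  \vec{B}_\beta=\bigl(3.6-f(-t_\beta),0\bigr).
\label{AB}
\end{equation}
The allowed vertical pairs give a second group in the same way, with the
two coordinates interchanged.

(iv) A \emph{spare socket} at $\vec{P}=(3.6,1.2)$.

Each group holds at most one sphere and each channel at most two.  A
channel interacts with the site group and the bond group at its ends,
and the spare socket interacts with the horizontal bond group.  All
other distances between different parts are at least $1.2-O(\epsilon)$.

Consider a saturated jammed state.  No channel is empty, since the
midpoint of a channel is farther than one diameter from all other parts.
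The centers in a channel are confined to an interval determined by the
spheres at its ends.  For the channel on the positive horizontal axis,
the interval begins at $1+f(t_\alpha)$ if the site socket $\alpha$ is
occupied, and at $0.9$ if the site group is empty.  It ends at
$2+f(t_{\alpha'})$ if $\vec{Q}_{\alpha'\beta'}$ is occupied, and at
$2.1$ if the bond group is empty.  A single sphere could slide in this
interval, and two spheres are jammed only if its length is exactly one.
If either group is empty, the length is $1.2$ or $1.1+O(\epsilon)$.
Hence both groups are occupied, and $f(t_{\alpha'})=f(t_\alpha)$ gives
$\alpha'=\alpha$.  The channel on the other side of the bond group shows
in the same way that $\beta'$ is the label of the next site, and the
vertical channels behave identically.  Every site thus carries a label,
and every adjacent pair is allowed.

It remains to examine the spare socket.  Write
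$\vec{Q}_{\alpha\beta}=\vec{A}_\alpha+\vec{e}$, where the unit vector
$\vec{e}$ is within $O(\epsilon)$ of $\vec{e}_0=(0.8,0.6)$.  Since
$\vec{P}=(2,0)+2\vec{e}_0$ and
$|2\vec{e}_0-\vec{e}|^2=1+2|\vec{e}-\vec{e}_0|^2$, we find
\begin{equation}
  |\vec{P}-\vec{Q}_{\alpha\beta}|^2=1-1.6\,t_\alpha+O(\epsilon^2).
\end{equation}
The spare socket is therefore blocked when $n_\alpha=0$.  When
$n_\alpha=1$ it is free, and saturation requires it to be filled.
Conversely, any allowed labeling gives a packing by this prescription.
The packing is saturated, because every group and channel is full and
every free spare socket is filled.  It is jammed, because the sockets
are isolated points of $X$ and the channel spheres fill their intervals
exactly.  A cell contains three spheres in the groups, eight in the
channels and $n_\alpha$ in the spare socket, as claimed.

We now return to the cell as unit of area, and write
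$\theta=\langle n\rangle$.  To calculate the variance of $M$, let $\nu$
be the spectral measure of $n_{\vec{r}}-\theta$ on the first Brillouin
zone, so that the covariance of $n$ at separation $\vec{r}$ is
$\int e^{i\vec{k}\cdot\vec{r}}d\nu$.  The Fourier transform $W_R$ of a
disk of radius $R$ obeys $|W_R|^2\le cR^4/(1+kR)^3$ for a constant $c$.
Thus $k^2|W_R|^2/R^2$ is bounded and tends to zero at every $\vec{k}$.
By dominated convergence,
\begin{equation}
  \int k^2|W_R(\vec{k})|^2\,d\nu'=o(R^2)
\label{small}
\end{equation}
for every finite measure $\nu'$.

The exact variance is the integral over the plane of
$|W_R|^2\sum_{\alpha\beta}F_\alpha F_\beta^*\,d\nu_{\alpha\beta}$.  Here
the $\nu_{\alpha\beta}$ are the periodically extended spectral measures
of the indicators of the labels, with the forward peak of the mean
removed.  The form factor of the spheres in a cell is
$F_\alpha=11+n_\alpha+O(k)$, where the labels are enlarged to blocks so
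that they fix all the positions.  The zones other than the first
contribute $O(R)$.  In the first zone, the triangle inequality and
Eq.~(\ref{small}) show that dropping the $O(k)$ terms changes the square
root of the integral by $o(R)$.  Consequently
\begin{equation}
  \rho S(\vec{k}\to\vec{0})
  =\lim_{R\to\infty}\frac1{\pi R^2}\int|W_R(\vec{k})|^2\,d\nu .
\label{reduce}
\end{equation}
The displacements within cells drop out, as they do for perturbed
lattices in two dimensions \cite{dfhl}.

We can now prove (A).  The label of cell $(i,j)$ consists of a binary
word $w$ of length $D$, a bit $b$, a bit $h_u$ for each binary word $u$
of length less than $D$ (including the empty word), and a color.  The
color takes one of $g_l$ values, where $l$ is the number of ones in $w$,
and is otherwise unconstrained.  The occupancy is $n=b$.  We require $w$
to be constant along columns and $b$ along rows, and write them as $w_i$
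and $b_j$.  If $w_i$ begins with $u$ and its next letter is $a$, we
require
\begin{equation}
  h_u(i+1,j)-h_u(i,j+1)=b_j-a .
\label{carry}
\end{equation}
If $w_i$ does not begin with $u$, we require $h_u(i+1,j)=h_u(i,j)$.
Rules that tie families of lines to a common slope are familiar from
Ammann bars and their generalizations \cite{akiyama}.  The use of free
colors to add entropy to a rigid pattern follows Hochman and Meyerovitch
\cite{hm10}.

Fix $u$, and let $i_1<\dots<i_m$ be successive columns that begin with
$u$, with next letters $a_1,\dots,a_m$.  Between these columns $h_u$ is
copied along the rows.  We may therefore add Eq.~(\ref{carry}) over the
cells $(i_p,j+m-p)$, $p=1,\dots,m$, and all but two of the terms on the
left cancel.  As those two are bits,
\begin{equation}
  \Bigl|\sum_{p=1}^{m}a_p-\sum_{p=0}^{m-1}b_{j+p}\Bigr|\le1
  \quad\text{for every }j.
\label{balance}
\end{equation}
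For the empty word, this shows that the sums of $b$ over any two blocks
of $m$ rows differ by at most two.  By subadditivity $b$ has a mean
$\theta$ in each individual jammed state, and by Eq.~(\ref{balance}) the
first letters of the $w_i$ have the same mean.  We now average
Eq.~(\ref{balance}) over $j$ for general $u$, and over the position of
the columns for the empty word, to obtain
\begin{equation}
  \Bigl|\sum_{p=1}^{m}a_p-m\theta\Bigr|\le1,\qquad
  \Bigl|\sum_{p=0}^{m-1}b_{j+p}-m\theta\Bigr|\le1 .
\label{discrep}
\end{equation}
Applying the first inequality to successive letters, we see that a word
with $l$ ones occurs $L\theta^l(1-\theta)^{D-l}$ times in any $L$
consecutive columns, with an error of at most $D$.

Every $\theta$ in $(0,1)$ is realized.  Set
$b_j=\lfloor(j+1)\theta\rfloor-\lfloor j\theta\rfloor$.  Proceeding by
induction on the length of $u$, list the columns that begin with $u$ as
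$i_p$, $p\in\mathbb{Z}$, and give column $i_p$ the next letter
$a_p=b_p$.  For $i_{p-1}<i\le i_p$ put
\begin{equation}
  h_u(i,j)=\lfloor(p+j)\theta\rfloor-\lfloor p\theta\rfloor
           -\lfloor j\theta\rfloor\in\{0,1\}.
\end{equation}
Substitution verifies both rules for $h_u$.  If $\theta$ is rational
with denominator $q$, this pattern has period $q^D$ along both axes.

In an $L\times L$ square, the words, the bits $b_j$, and the values of
the $h_u$ on the left and top edges determine everything except the
colors.  These data can be chosen in only $e^{O(L)}$ ways.  The colors
are free, so the number of patterns belonging to a given $\theta$ is
\begin{equation}
  \exp\bigl[L^2s(\theta)+O(L)\bigr],
\label{count}
\end{equation}
with $s$ as in Eq.~(\ref{bern}).  The entropy of a translation-invariant
distribution is therefore at most the average of $s(\theta)$ over its
ergodic components.  The value $s(\theta)$ is attained by averaging the
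pattern just constructed over translations and choosing the colors
uniformly and independently.  Since $s$ is strictly concave, it is the
complexity per cell, and in an Edwards state $\theta$ has the same value
in almost every realization.

Direct counting gives the same answer.  On an $L\times L$ torus,
$N=(11+\theta)L^2$ fixes $\theta$.  The number of jammed states is given
by Eq.~(\ref{count}) whenever it is nonzero, in particular when $q^D$
divides $L$.  The inequalities (\ref{discrep}) pass to every
infinite-volume limit of these equal-weight ensembles, so what follows
applies to those limits too.

Let $Y_0=0$ and $Y_{j+1}-Y_j=b_j-\theta$, and define
$\xi_j=Y_j-\inf_{j'}Y_{j'}$.  By Eq.~(\ref{discrep}), $0\le\xi_j\le1$.
The field $\xi$ does not depend on the choice of origin, so it is
stationary and has a finite spectral measure $\nu_\xi$.  Because
$n(i,j)-\theta=\xi_{j+1}-\xi_j$,
\begin{equation}
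  d\nu=4\sin^2(k_2/2)\,d\nu_\xi\le k^2\,d\nu_\xi .
\end{equation}
Equations~(\ref{small}) and (\ref{reduce}) now give
$S(\vec{k}\to\vec{0})=0$, which completes the proof of (A).  For
irrational $\theta$ the rows form a Sturmian sequence, like the
Fibonacci packing of Ref.~\cite{gm18}.  There the sequence was imposed
by a growth rule and the complexity was not extensive.  Here it is
forced by jamming, and it coexists with an extensive complexity.

We turn to (B).  The label of cell $\vec{r}$ is now a step
$\vec{u}_{\vec{r}}$, equal to $(0,0)$, $(J,1)$ or $(J+1,1)$.  The rule
is that $\vec{r}\mapsto\vec{r}+\vec{u}_{\vec{r}}$ must be a bijection of
$\mathbb{Z}^2$, which is a condition of finite range.  We set $n=1$ for
the zero step and $n=0$ otherwise.  The two nonzero steps form a basis
of $\mathbb{Z}^2$, so for every $J$ the allowed labelings are the dimer
coverings of the honeycomb lattice.

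We use the following known results \cite{dimers,sheffield}.  For
positive step frequencies $\theta_1+\theta_2+\theta_3=1$, there is a
unique ergodic distribution of maximal entropy.  Its entropy is
$\pi^{-1}\sum_a\mathcal{L}(\pi\theta_a)$, where
$\mathcal{L}(y)=-\int_0^y\ln(2\sin t)\,dt$.  This function is strictly
concave in the interior, and the entropy vanishes if a frequency is
zero.  The correlations are determinants of the inverse Kasteleyn matrix
with edge weights proportional to $\sin\pi\theta_a$.  By concavity and
symmetry, the Edwards state is therefore unique and has frequencies
$\theta$, $(1-\theta)/2$ and $(1-\theta)/2$.  The weights can be taken
as $z,1,1$ with $z=2\sin(\pi\theta/2)$.  Differentiating the entropy
gives $s'=-\ln z$ and $s''=-\pi v$, independently of $J$.

The determinantal formula gives the covariance of $n$ as
$\theta\delta_{\vec{r},\vec{0}}-G(\vec{r})G(-\vec{r})$, where
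\begin{equation}
  G(\vec{r})=\int\frac{d^2p}{(2\pi)^2}
  \frac{z\,e^{i\vec{p}\cdot\vec{r}}}{z+\lambda(p_1)e^{-ip_2}}
\end{equation}
and $\lambda(p)=2\cos(p/2)\,e^{-i(J+1/2)p}$.  The integrand is
integrable, so $G$ and the other entries of the inverse Kasteleyn matrix
vanish at large distances.  The state is thus mixing, and has no Bragg
peaks besides those of the container.

Let $I$ be the interval $|p|<\pi(1-\theta)$, on which $|\lambda|>z$.  We
integrate over $p_2$ by expanding in a geometric series.  For $r_2\ge0$,
$G$ is the integral of $e^{ipr_1}(-\lambda/z)^{r_2}/2\pi$ over
$p\notin I$; for $r_2<0$ it is minus the same integral over $p\in I$.
For $r_2\ge0$ the covariance is then
\begin{equation}
  \int_{p'\notin I}\frac{dp'}{2\pi}\int_{p\in I}\frac{dp}{2\pi}\,
  e^{i(p'-p)r_1}\left[\frac{\lambda(p')}{\lambda(p)}\right]^{r_2}.
\end{equation}
It is even in $\vec{r}$, and summing its Fourier series gives
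$d\nu=C(\vec{k})\,d^2k/(2\pi)^2$ with
\begin{equation}
  C(\vec{k})=\int\frac{dp}{2\pi}
  \frac{1-|\gamma|^2}{|1-\gamma e^{-ik_2}|^2},\quad
  \gamma=\frac{\lambda(p+k_1)}{\lambda(p)},
\end{equation}
where the integral is over $p\in I$ with $p+k_1\notin I$.  For small
$k_1$ this is an interval of length $|k_1|$ at one end of $I$.  On it,
$\ln|\gamma|=-v|k_1|[1+O(k_1)]$ and the phase of $\gamma$ is
$-(J+\frac12)k_1$.  Hence, uniformly in direction as
$\vec{k}\to\vec{0}$,
\begin{equation}
  C(\vec{k})=\frac{1+o(1)}{\pi v}\;
  \frac{v^2k_1^2}{v^2k_1^2+[k_2+(J+\frac12)k_1]^2}.
\label{pinch}
\end{equation}
This is the form expected from Boutillier's theorem that dimer density
fluctuations are described by a derivative of the massless free field
\cite{boutillier}.  It reaches the value $-1/s''$ required by
Eq.~(\ref{GM}) along only one line.  The kernel in Eq.~(\ref{reduce}) is
radial and concentrates at the origin, so it selects the angular average
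of Eq.~(\ref{pinch}).  With $\tau=k_2/k_1$, that average is
\begin{equation}
  \frac1{\pi v}\int_{-\infty}^{\infty}
  \frac{v^2}{v^2+(\tau+J+\frac12)^2}\,\frac{d\tau}{\pi(1+\tau^2)} .
\end{equation}
The convolution of two Lorentzians of widths $v$ and $1$ is a Lorentzian
of width $1+v$, and Eq.~(\ref{Sdimer}) follows.

We comment finally on three dimensions and on the role of the walls.
Stacking copies of a container from (A) gives a triply periodic
container with the same $s$.  Independent Edwards states in the layers
form an Edwards state of the stack.  The variance in a ball is then a
sum of $O(R)$ layer variances, each $o(R^2)$, plus the $O(R^2)$ variance
of the periodic mean density.  This state is therefore hyperuniform in
three dimensions.

The walls can be removed if one no longer asks for all jammed states.
Klatt \textit{et al.}\ \cite{klatt26} give a periodic array of identical
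disks in the plane whose cavities may each be filled with two disks or
with three.  They prove that every choice of fillings is saturated, and
that every statistically homogeneous choice is strictly jammed to first
order in their translation-invariant sense.  Their Theorem~9 gives the
same properties for the hexagonal close packing, where three coplanar
spheres may be replaced by one at the sites of a sparse lattice.  Group
these sites into large cells.  Let one site in each cell carry $n$, and
let pairs of oppositely filled sites carry the binary digits of the
label.  Imposing the rules of (A), layer by layer in three dimensions,
leaves the counting and the variance estimates unchanged apart from
constants.  We obtain hyperuniform ensembles of strictly jammed,
saturated packings in $\mathbb{R}^2$ and $\mathbb{R}^3$ with positive,
analytic, strictly concave $s$.  Thus Eq.~(\ref{GM}) does not extend to
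general ensembles in free space.

In conclusion, an extensive complexity does not prevent an Edwards
ensemble of hard spheres from being hyperuniform, and no formula
involving only $\Sigma(\rho)$ can give $S(\vec{k}\to\vec{0})$ for all
confined systems in two dimensions.  The curvature of the complexity
measures the cost of changing the density of the whole system, which may
require rearrangements that cross it from one side to the other.  The
bound (\ref{clamped}) involves only the rearrangements available inside
a window.  We have not determined whether the ensemble of all jammed
packings in free space is hyperuniform, nor whether a mixing Edwards
state with finite $s''$ can be exactly hyperuniform.  Our results show
that the first of these questions cannot be settled from the complexity
curve by a general thermodynamic argument.

\end{document}
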